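\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\brnr}{\operatorname{Br}_{\mathrm{un}}}
\newcommand{\bro}{\operatorname{Br}_0}
\newcommand{\brone}{\operatorname{Br}_1}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
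\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\un}{\underline{n}}

\title{The unramified Brauer group of homogeneous spaces with finite stabilizer in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be any field of characteristic $p\geq 5$ and let $X$ be a homogeneous space of a semisimple simply connected $k$-group whose geometric stabilizer is an arbitrary finite group scheme. We compute the whole unramified Brauer group of $X$. Its $p$-primary part is always algebraic and, modulo constants, it equals $\Sha^1_\cyc(k,\hat H)\{p\}$, where $\hat H$ is the character module of the stabilizer. The main step is to determine when a finite gerbe over a local field of characteristic $p$ has a point of degree prime to $p$.

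{\bf MSC classes:} 14F22, 14M17, 14L15, 14G17, 17B50.
\end{abstract}

\section{Introduction}
The unramified Brauer group $\brnr X$ of a smooth variety $X$ over a field $k$ obstructs stable rationality and, over a global field, the Hasse principle and weak approximation. When $X$ is a homogeneous space, one wants to read this group off the stabilizer, without constructing a compactification.

For finite stabilizers in characteristic $0$ this is now possible. Bogomolov \cite{Bog} treated algebraically closed fields and Colliot-Th\'el\`ene \cite{CT} studied constant stabilizers. Lucchini Arteche \cite[Thm.~5.1]{LA} gave a formula for every homogeneous space of a semisimple simply connected group with finite stabilizer, provided that $k$ is not essentially real. Lagarde \cite{Lag} removed this proviso. Loughran and Santens \cite{LS} described the unramified Brauer group of a smooth proper tame Deligne--Mumford stack, which in characteristic $p$ covers stabilizers of order prime to $p$.

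These formulas see the stabilizer through an \'etale fundamental group. In characteristic $p$, this group ignores the identity component of the stabilizer, which may be a non-solvable infinitesimal group and may carry continuous families of $p$-primary Brauer classes. The identity component does affect the birational type of $X$: for every $p\geq5$, Erol and Valloni \cite{EV} have found infinitesimal stabilizers for which $X$ is not separably unirational. In this paper we extend the main theorem of \cite{LA} to positive characteristic, $p$-primary torsion included. We prove in Theorem \ref{main thm} that
\[(\brnr X/\bro X)\{p\}\cong\Sha^1_\cyc(k,\hat H)\{p\},\]
in the following generality:
\begin{itemize}\setlength{\itemsep}{0em}
\item the stabilizer is any finite group scheme;
\item the field $k$ may be imperfect;
\item neither a rational point nor a smooth compactification is assumed to exist.
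\end{itemize}
Thus Bogomolov's transcendental classes have no $p$-primary counterpart. We also give the prime-to-$p$ part, which is a direct adaptation of \cite{LA,Lag}.

Our one restriction is $p\geq5$, and we do not settle the cases $p=2,3$. It comes from two classifications used in the proof: that of simple modular Lie algebras, due to Block, Wilson, Strade and Premet, and that of irreducible reflection groups over $\f_p$.

The article is organized as follows. Section \ref{sec prel} contains preliminaries on local fields and finite gerbes. In section \ref{sec brauer} we relate $\brnr X$ to the gerbe of $X$. In section \ref{sec local} we state our local result, Theorem \ref{thm local}, an analogue for finite group schemes of Borovoi's neutrality criterion \cite{Bor}, and we reduce it to a question on restricted Lie algebras. This question is answered in section \ref{sec simple} for simple algebras and in section \ref{sec central} for their central extensions. The formulas are proved in section \ref{sec main} and applied to global function fields in section \ref{sec app}.

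\section{Notations and preliminaries}\label{sec prel}
All fields have characteristic $p\geq5$. For a field $k$, we write $k^s\subset\bar k$ for a separable and an algebraic closure, $\Gamma_k$ for the absolute Galois group and $k^\sigma\subset k^s$ for the fixed field of $\sigma\in\Gamma_k$. The group $\Sha^1_\cyc(k,A)$ consists of the classes in $H^1(k,A)$ that vanish over every $k^\sigma$. We write $A\{p\}$ and $A\{p'\}$ for the $p$-primary and the prime-to-$p$ torsion of $A$.

For a smooth integral $k$-variety $X$, the group $\brnr X$ is the intersection in $\br k(X)$ of the groups $\br A$, where $A\supset k$ runs through the discrete valuation rings with fraction field $k(X)$. It lies in $\br X$ by purity, and it is the Brauer group of any smooth compactification, cf.~\cite[\S6.2]{CTS}. The image of $\br k$ is $\bro X$, and $\brone X$ is the kernel of $\br X\to\br X_{k^s}$.

Lie algebras are finite-dimensional. We identify restricted Lie algebras with group schemes of height one. A \emph{character} of a restricted Lie algebra $\fg$ is then a linear form $\chi$ that kills $[\fg,\fg]$ and satisfies $\chi(x^{[p]})=\chi(x)^p$. We write $u(\fg)$ for the restricted enveloping algebra and $\langle x\rangle$ for the $p$-subalgebra generated by $x$. An element $h$ is \emph{toral} if $h^{[p]}=h$.

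\subsection{Special fields}
By a \emph{local field} we mean a field $F_0=\kappa((t))$ with $\kappa$ perfect and $\Gamma_\kappa\cong\hat\z$.

\begin{defi}
A \emph{special field} is the fixed field $F\subset F_0^s$ of a $p$-Sylow subgroup of $\Gamma_{F_0}$, for some local field $F_0$.
\end{defi}

Such a field is henselian and is a union of local fields of degree prime to $p$ over $F_0$. The element $t$ is a $p$-basis of $F$ and $d/dt$ is continuous. Finite extensions of $F$ are special. We use the following facts.
\begin{itemize}\setlength{\itemsep}{0em}
\item[(F1)] We have $\br F\cong\q_p/\z_p$. In a finite extension, restriction is multiplication by the degree and corestriction is bijective. Over a local field, every extension of degree $n$ embeds in every central simple algebra of degree $n$. See \cite[XIII]{Serre}.
\item[(F2)] Let $B$ be $\mu_p$, $\alpha_p$ or $\z/p$, with Cartier dual $\hat B$. Cup product with a nonzero element of $H^1(F,\hat B)$ maps $H^1(F,B)$ onto $(\br F)[p]$. For $B=\mu_p$ this follows from (F1). In the other cases the element is given by some $b\notin F^p$, and the cup products are the classes of the forms $a\,db$ or $a\,db/b$, which exhaust $\Omega^1_F$.
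\item[(F3)] Torsors under semisimple simply connected groups over local fields, hence over special fields, are trivial \cite[4.7]{BT}.
\end{itemize}

\begin{lem}\label{lem general}
Let $V$ be a smooth connected variety over a special field $F$. Let $P\to V$ be a finite morphism, with $P$ integral, that is not generically \'etale. Then the image of $P(F)$ is nowhere dense in $V(F)$.
\end{lem}

\begin{proof}
Proper closed subvarieties are nowhere dense, so we may assume that $P$ dominates $V$, and we may shrink $V$. The morphism then factors through a connected finite \'etale cover $V'\to V$ carrying a function $g$ that is not a $p$-th power but becomes one on $P$. Locally on $V(F)$, the map $V'(F)\to V(F)$ is a trivial finite covering. So it suffices to show that the closed set $\{x\in V'(F):g(x)\in F^p\}$ has empty interior.

In \'etale coordinates $x_1,\dots,x_n$, write $0\neq dg=g_0\,dt+\sum g_i\,dx_i$. On our set we have $g_0(x)+\sum g_i(x)\,dx_i/dt=0$. But on writing $x_i=\sum_{j<p}t^ju_{ij}^p$, one sees that the pairs $(x,dx/dt)$ with $x$ in a nonempty open set are Zariski dense in $V'\times\mathbb A^n$.
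\end{proof}

\subsection{Finite gerbes}
A \emph{finite gerbe} $\cG$ over a field $F$ is an fppf gerbe whose inertia $I\to\cG$ is a finite group scheme. Its \emph{order} is that of $I$, and it is \emph{neutral} if $\cG(F)\neq\emptyset$. The frame bundle of a faithful vector bundle on $\cG$ is a smooth geometrically integral affine variety $X$ with $\cG=[X/\GL_n]$. We call it an \emph{atlas}. Every $F$-point of $\cG$ lifts to $X$.

A \emph{normal subgroup} of $\cG$ is a subgroup scheme $N\subset I$ over $\cG$; it defines a quotient gerbe $\cG/N$. A \emph{subgerbe} is a gerbe with a morphism to $\cG$ that is injective on inertia. A \emph{character} of $\cG$ is a homomorphism $I\to\gm$ over $\cG$. Pushing $\cG$ forward along a character gives a class in $\br F$. By the Hochschild--Serre spectral sequence, these classes form the kernel of $\br F\to\br\cG:=H^2(\cG,\gm)$.

\begin{defi}
The gerbe $\cG$ is \emph{unobstructed} if this kernel is trivial.
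\end{defi}

Suppose now that $t$ is a $p$-basis of $F$. Put $L=F^{1/p}=F(\tau)$ with $\tau^p=t$, and $\partial=d/d\tau$. A \emph{pair} $(\fn,D)$ consists of a $p$-subalgebra $\fn\subset\mathfrak{gl}_n(L)$ and an operator $D\in\partial+\mathfrak{gl}_n(L)$ on $L^n$ with $[D,\fn]\subset\fn$ and $D^p\in\fn$. Then $D$ acts on $L[\GL_n]^\fn$ with $D^p=0$. By Cartier descent we obtain a homogeneous space of $\GL_n$ over $F$, hence a gerbe $\cG(\fn,D)$ of height one, whose Lie algebra over $L$ is $\fn$.

In the same way, $D$-stable $p$-ideals of $\fn$ give normal subgroups, and pairs $(\fm,D')$ with $\fm\subset\fn$ and $D'\in D+\fn$ give subgerbes. A one-dimensional subquotient of a tensor power of $L^n$, for the action of $\fn$ and $D$, gives a line bundle.

\begin{lem}\label{lem pair}
Every gerbe of height one over $F$ is of the form $\cG(\fn,D)$. It is neutral if and only if $D'^p=0$ for some $D'\in D+\fn$.
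\end{lem}

\begin{proof}
The quotient of an atlas $X$ by the Frobenius kernel of $\GL_n$ is a torsor under $\GL_n^{(p)}$, hence is trivial. Its ring $B$ contains $F[X]^p$, so that $B\subset F[X]\subset B^{1/p}=L[\GL_n]$. By Jacobson's correspondence, $F[X]$ is the ring of constants of a $p$-closed Lie algebra of invariant derivations, which is an $L$-subspace of $L\partial+\mathfrak{gl}_n(L)$. As $\tau\notin F[X]$, this subspace is of the form $LD+\fn$. A point of the gerbe is a $\GL_n$-torsor with an equivariant map to $X$. Its ring lies between $F[X]$ and $B^{1/p}$, and so it corresponds to a pair $(0,D')$ with $D'\in D+\fn$.
\end{proof}

\section{Brauer group and Brauer pairing in terms of gerbes}\label{sec brauer}
Let $G$ be a semisimple simply connected $k$-group. Let $X$ be a homogeneous space of $G$ with $X_{\bar k}\cong\bar H\backslash G_{\bar k}$ for a finite $\bar k$-group scheme $\bar H$. Then $\cG_X:=[X/G]$ is a finite gerbe and $X\to\cG_X$ is a $G$-torsor. Let $\hat H$ be the finite $\Gamma_k$-module of characters of $\cG_X$ over $k^s$.

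\begin{pro}\label{prop br}
We have $\pic X_{k^s}=\hat H$ and $\brnr X\subset\br\cG_X\subset\br X$.
\end{pro}

\begin{proof}
Consider the spectral sequence $E_1^{a,b}=H^b(X\times G^a,\gm)\Rightarrow H^{a+b}(\cG_X,\gm)$. Over any field, $G$ has only constant units and a trivial Picard group. Hence the rows $b=0,1$ are constant cosimplicial groups. It follows that $\pic\cG_X=\pic X$, and that $\br\cG_X$ is the equalizer of the two maps $\br X\to\br(X\times G)$.

Let $\alpha\in\brnr X$ and $E=k(X)$. The difference of the two pullbacks of $\alpha$ restricts to an unramified class on $G_E$ that vanishes at $1$. This class is algebraic since $G_{E^s}$ is rational. It is therefore zero, since $\brone G_E=\br E$.
\end{proof}

A class $\alpha\in\br\cG_X$ is represented by a $\gm$-gerbe over $\cG_X$, whose inertia is a central extension of $I$ by $\gm$. Let $\Sigma_\alpha$ be the functor of characters of this inertia that are the identity on $\gm$. It is either empty or a torsor under the finite group scheme of characters of $\cG_X$, so it is a finite $k$-scheme. Such a character amounts to a morphism to a $\gm$-gerbe over the base field. Hence, for every extension $E/k$,
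\begin{equation}\label{eq sigma}
\alpha_E\text{ comes from }\br E\quad\Longleftrightarrow\quad\Sigma_\alpha(E)\neq\emptyset.
\end{equation}

We shall test ramification over local fields, as in Wittenberg's criterion \cite[Thm.~10.5.12]{CTS} used in \cite{Lag}. One direction of this criterion holds for all torsion.

\begin{lem}\label{lem ev}
Let $F_0$ be a local field whose valuation ring $\mathcal O$ contains $k$, and which has infinite transcendence degree over $k$. Then every $\alpha\in\brnr X$ vanishes on $\cG_X(F_0)$.
\end{lem}

\begin{proof}
By (F3), it suffices to evaluate $\alpha$ at $x\in X(F_0)$. Evaluation is locally constant, so after moving the \'etale coordinates of $x$ we may assume that $x$ lies over the generic point. Then $\mathcal O\cap k(X)$ is either $k(X)$ or a discrete valuation ring containing $k$. Hence $\alpha(x)\in\br\mathcal O=0$.
\end{proof}

\section{The case of special fields}\label{sec local}

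\begin{thm}\label{thm local}
Every unobstructed finite gerbe over a special field is neutral.
\end{thm}

\begin{cor}\label{cor local}
Let $\cG$ be a neutral finite gerbe over a special field $F$. A class $\alpha\in(\br\cG)\{p\}$ that vanishes on $\cG(F)$ is zero.
\end{cor}

\begin{proof}
Otherwise we may assume that $\alpha$ has order $p$. It is not constant, since it vanishes at a point. Choose $c\in\br F$ of order $p$ and represent $\alpha-c$ by a $\mu_p$-gerbe $\cG'\to\cG$. The kernel of $\br\cG\to\br\cG'$ is generated by $\alpha-c$, so $\cG'$ is unobstructed. By the theorem it has a point, and $\alpha$ takes the value $c$ there.
\end{proof}

The proof of Theorem \ref{thm local} ends in section \ref{sec central}. Until then, $\cG$ denotes a counterexample of minimal order among all special fields $F$. Thus \emph{every proper quotient of $\cG$ is neutral, and no proper subgerbe of $\cG$ is unobstructed}.

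A $p$-Sylow subgroup of $\pi_1(\cG)$ surjects onto $\Gamma_F$ and defines a subgerbe that is finite \'etale of degree prime to $p$ over $\cG$. It is unobstructed by restriction-corestriction. So the component group of $I$ is a $p$-group.

\begin{lem}\label{lem normal}
Let $N\subsetneq I$ be a normal subgroup. Assume that $I$ is infinitesimal, or that $I/N$ is \'etale of order $p$. Then $N$ is central and diagonalizable.
\end{lem}

\begin{proof}
Let $N'$ be the common kernel of the homomorphisms $N\to\gm$ over $\cG$. We must show that $N'=1$. If not, $\cG/N'$ is neutral. For $y\in(\cG/N')(F)$, let $x$ be its image in $\cG/N$. The fibre $\cG_x$ of $\cG\to\cG/N$ is a proper subgerbe. Its characters are the $F$-points of the fibre at $x$ of a finite group scheme $\hat N\to\cG/N$, the Cartier dual of $N^{\mathrm{ab}}$. We shall choose $y$ so that all these points extend to sections of $\hat N$ over $\cG$. The characters of $\cG_x$ then come from the neutral gerbe $\cG_x/N'$. So $\cG_x$ is unobstructed, a contradiction.

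Suppose that $I$ is infinitesimal, and pull $\hat N$ back to an atlas of $\cG/N'$. The reduced irreducible components of this pullback are stable under $\GL_n$. By Lemma \ref{lem general}, some $F$-point of the atlas lifts only to generically \'etale components. By homogeneity, such a component comes from a finite \'etale cover of $\cG/N'$, hence from a finite extension of $F$. If it has an $F$-point, it is a section.

Suppose that $I/N=\z/p$. Then $I/N'$ is a central extension of a cyclic group, so it is a commutative $F$-group. Fix a point of $\cG/N'$ and use it to identify $\cG/N$ with $B(\z/p)$. The possible classes $x$ form the kernel of a homomorphism from the infinite group $H^1(F,\z/p)$ to the finite group $H^2(F,N/N')$. We may thus choose $x$ nontrivial on the open subgroup of $\Gamma_F$ that acts trivially on $\hat N(F^s)$. The points fixed by the twisted Galois action are then fixed by $\z/p\times\Gamma_F$, as required.
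\end{proof}

\begin{pro}\label{prop reduction}
The gerbe $\cG$ has height one and has a central subgroup $Z\cong\mu_p^m$, $m\geq0$, such that $\cG/Z$ is non-commutative and has no proper nontrivial normal subgroup. The Lie algebra of $I$ is the $p$-closure of its derived algebra.
\end{pro}

\begin{proof}
If $I$ is not infinitesimal, it has a normal subgroup $Z$ with $I/Z=\z/p$, since $\pi_1(\cG)$ is a pro-$p$ group. Otherwise let $Z$ be a maximal proper normal subgroup. In both cases $Z$ is central and diagonalizable by Lemma \ref{lem normal}.

We first show that $I$ is not commutative. If it is, then $\cG$ is a class $c\in H^2(F,I)$, and $B=I/Z$ is $\mu_p$, $\alpha_p$ or $\z/p$. The image of $c$ in $H^2(F,B)$ is zero: this group vanishes unless $B=\mu_p$, and $\cG$ is unobstructed. So $c$ comes from some $c'\in H^2(F,Z)=\Hom(\hat Z,\br F)$. This homomorphism kills the characters that extend to $I$, that is, the kernel of $\hat Z\to H^1(F,\hat B)$. By (F2), $c'$ is the boundary of an element of $H^1(F,B)$. Hence $c=0$, a contradiction.

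In particular $I$ is infinitesimal. If its Frobenius kernel were a proper subgroup, this kernel would be diagonalizable, and $I$ would be of multiplicative type \cite[IV, \S3]{DG}. So $I$ has height one. If $I/Z$ were commutative, it would have order $p$, and the Lie algebra of $I$ would be abelian. Finally, the derived subgroup of $I$ surjects onto $I/Z$. It is not diagonalizable, so it equals $I$.
\end{proof}

One case can be excluded right away.

\begin{lem}\label{lem sl}
The geometric Lie algebra of $I$ is not $\mathfrak{sl}_n$ or $\mathfrak{psl}_n$ with $p\mid n$, endowed with its usual $p$-map.
\end{lem}

\begin{proof}
Suppose it is, and write $\cG=\cG(\fn,D)$. Both algebras have automorphism group scheme $\mathrm{PGL}_n\rtimes\z/2$. So $\fn$ is $\mathfrak{sl}_1(B)$ or its quotient by the centre, for a central simple $L$-algebra $B$. All these data are defined over a local field $F_1\subset F$ and over $L_1=F_1^{1/p}$.

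Let $\pi$ be a uniformizer of $L_1$ and $E=L_1[x]/(x^n+\pi x+\pi)$. This extension is totally ramified and its different has valuation $n$. A cyclic subextension of degree $p$ would contribute at least $2(p-1)n/p>n$, so there is none. Equivalently, the quotient of the permutation module of $E$ over $\f_p$ by the diagonal has no nonzero Galois invariant.

Embed $E$ in $B$ by (F1). Its elements of trace zero define a self-centralizing torus $\ft\subset\fn$, whose character module embeds in that quotient. The cocycle $\ft\to\fn/\ft$, $x\mapsto[D,x]$, is a coboundary. So we may assume that $D$ normalizes $\ft$, and then $D^p\in\ft$. The gerbe $\cG(\ft,D)$ has no nontrivial character over $F_1$. It is therefore unobstructed over $F_1$, and also over $F$ by (F1) and restriction-corestriction. This is a contradiction.
\end{proof}

\section{The case of simple Lie algebras}\label{sec simple}
In this section we prove that $Z\neq1$. We begin with the facts that we need from the classification \cite{PS06,PS08}. Let $S$ be a simple Lie algebra over an algebraically closed field $K$. There are two possibilities.

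Either $S$ is \emph{classical}, that is, the quotient by its centre of the Lie algebra $\tilde S$ of a simple simply connected group. The two algebras then have the same automorphism group scheme as that group, and $\tilde S$ is the universal central extension of $S$. Unless $\tilde S=\mathfrak{sl}_n$ with $p\mid n$, we have $S=\tilde S$ and all derivations are inner. See \cite{Sel,vdK}.

Or $S$ is of Cartan or Melikian type. It then has a canonical decreasing filtration, stable under all automorphisms, semilinear ones included, with the following properties \cite[\S\S4.2, 4.3, 6.1, 7.1]{Str}.
\begin{itemize}\setlength{\itemsep}{0em}
\item[(C1)] The last term of the derived series of $\gr S$ is one of the simple graded algebras $\mathsf W(m;\un)$, $\mathsf S(m;\un)^{(1)}$, $\mathsf H(m;\un)^{(2)}$, $\mathsf K(m;\un)^{(1)}$ or, if $p=5$, $\mathsf M(\un)$. Their depths are $1,1,1,2,3$. This term contains $\gr_{<0}S$ and has trivial centralizer in $\gr S$.
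\item[(C2)] The algebra $\gr S$ is transitive, $\gr_{-1}S$ generates $\gr_{<0}S$, and $\gr_0S$ acts on $\gr_{-1}S$ as $\mathfrak{sl}$, $\mathfrak{gl}$, $\mathfrak{sp}$ or $\mathfrak{csp}$.
\item[(C3)] Every homogeneous derivation of $\gr S$ of negative degree is of the form $(\ad a)^{p^j}$, with $a$ homogeneous of negative degree. It is thus the leading term of an element of the $p$-closure of $S$ in $\operatorname{Der}S$.
\end{itemize}

For a derivation $\delta$, put
\[\Sq\delta\,(x,y)=\sum_{0<i<p}\frac{[\delta^ix,\delta^{p-i}y]}{i!\,(p-i)!}.\]
This is Gerstenhaber's squaring cocycle. For the restricted simple algebras, the first part of the next lemma is contained in Viviani's computation of their deformations \cite{Viv}.

\begin{lem}\label{lem sq}
Let $S$ be nonclassical and let $\delta\neq0$ be a derivation of $\gr S$ of degree $-e<0$.
\begin{enumerate}\setlength{\itemsep}{0em}
\item No linear map $\theta$ of degree $-pe$ satisfies $\theta[x,y]-[\theta x,y]-[x,\theta y]=\Sq\delta\,(x,y)$ for all $x,y\in\gr S$.
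\item Unless $S=\mathsf W(1;\underline1)$, there is a nonzero element of $\gr S$ of degree $>(p-2)e$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the usual realizations by divided powers. Elements of $\mathsf K$ are written as functions, with $x_m$ of degree $2$. The Melikian algebra is $\mathsf W(2;\un)\oplus\mathcal O(2;\un)\oplus\widetilde{\mathsf W}(2;\un)$. There the $x_i$ have degree $3$, the elements $\partial_i,1,\tilde\partial_i$ have degrees $-3,-2,-1$, and
\begin{gather*}
[A,\tilde B]=\widetilde{[A,B]}+2\operatorname{div}(A)\tilde B,\qquad[A,f]=Af-2\operatorname{div}(A)f,\qquad[f,\tilde B]=fB,\\
[f_1\tilde\partial_1+f_2\tilde\partial_2,g_1\tilde\partial_1+g_2\tilde\partial_2]=f_1g_2-f_2g_1,\qquad[f,g]=2(f\tilde D_g-g\tilde D_f),
\end{gather*}
where $\tilde D_f=(\partial_1f)\tilde\partial_2-(\partial_2f)\tilde\partial_1$. Below we make a linear change of variables only when $j=0$ in (C3). This is harmless, as the elements involved then lie in the subalgebra with $\un=\underline1$.

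In type $\mathsf M$ with $e=2$ or $1$, we may take $\delta=\ad1$ or $\delta=\ad\tilde\partial_1$. In all other cases, $\delta$ acts on the elements below through an operator $\sum c_l\partial_l^{p^j}$ on coefficients. Choose $i$ with $c_i\neq0$ and put $u=x_i^{(p^j)}/c_i$ and $u'=\partial_iu$. Then $u$ has degree $e$, $u^p=0$, $\delta u=1$ and $\delta u'=0$. If $m\geq2$, let $v$ be another variable with $\delta v=0$, conjugate to $x_i$ in type $\mathsf H$, and in type $\mathsf K$ when $i<m$. Put $\mathcal H(f)=(\partial_if)\partial_v-(\partial_vf)\partial_i$. Consider the following commuting elements.
\[\begin{array}{l|c|c|c}
\text{type}&x&y&\Sq\delta\,(x,y)\\ \hline
\mathsf W,\text{ or }\mathsf M\text{ with }3\mid e&u^2\partial_i&u^{p-1}\partial_i&-3u'\partial_i\\
\mathsf S,\ \mathsf H&\mathcal H(u^3)&\mathcal H(u^{p-2}v^2)&6\mathcal H(u'v)\\
\mathsf K,\ i=m&u^2&u^{p-1}&\pm6u'\\
\mathsf K,\ i<m&u^3&u^{p-2}v&\pm3u'\\
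\mathsf M,\ e=2&x_1\tilde\partial_1&x_1^2\tilde\partial_1&\partial_2/2\\
\mathsf M,\ e=1&x_1^2&x_1^2\partial_2&x_1\tilde\partial_1/2
\end{array}\]
In the first four rows, the last entry is obtained by replacing $u$ with $u+\epsilon$ and taking the coefficient of $\epsilon^p$ in $[x,y]$. In the fifth row, the nonzero iterates of $\delta$ on $x$ are $x_1\partial_1,\,2$, and those on $y$ are $x_1^2\partial_1,\,4x_1,\,8\tilde\partial_2,\,8\partial_2$. In the sixth they are $-x_1^2\partial_1,\,2x_1\tilde\partial_1$ and $2x_1\tilde\partial_2,\,2x_1,\,-2x_1\partial_1,\,2\tilde\partial_1$.

In the first five rows, $\theta x=\theta y=0$ for degree reasons. In the sixth, $\theta x$ and $\theta y$ have degrees $-1$ and $-2$, so $[\theta x,y]$ and $[x,\theta y]$ lie in $Kx_1\tilde\partial_2$. This proves 1.

For 2 we may assume that $e$ is maximal. Take $u^{p-1}\partial_1$ in $\mathsf W(1;\un)$, where $e>1$. In the other cases take $u^{p-1}v\partial_v$, $\mathcal H(u^{p-1}v^2)$ or $u^{p-1}v^2$, according to the type; these have degree $(p-1)e$.
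\end{proof}

\begin{pro}\label{prop simple}
We have $Z\neq1$.
\end{pro}

\begin{proof}
Suppose that $Z=1$ and write $\cG=\cG(\fn,D)$. Then $\fn$ is not abelian and has no proper nonzero $D$-stable $p$-ideal. A nonzero $D$-stable ideal has $p$-closure $\fn$, so it contains $\fs:=[\fn,\fn]$. It follows that $\fs$ is perfect, that it has no proper nonzero $D$-stable ideal, and that $\fn$ is its $p$-closure in $\operatorname{Der}\fs$. By Lemma \ref{lem pair}, we may view the pair inside $\mathfrak{gl}(\fs)$.

\emph{Step 1: $\fs$ is absolutely simple.} The centroid $C$ of $\fs$ is commutative, and $D$ acts on it with $D^p=0$. So $C=E\otimes_FL$ with $E=C^D$, and $E$ is a field by Schur's lemma.

Suppose that $E/F$ is inseparable. Then $E$ contains a $p$-th root of $t$, so there is $\epsilon\in C$ with $\epsilon^p=0$ and $D\epsilon=1$. We first arrange that $D^p\in\fs$. Let $\fs_j$ be the span of the $x^{p^i}$ with $x\in\fs$ and $i\leq j$, and suppose that $D^p\in\fs_j$ with $j\geq1$. The classes of the $x^{p^j}$ span $\fs_j/\fs_{j-1}$ and are killed by $\ad D$, as is the class of $D^p$. The latter is thus an $F$-linear combination of the former. As $F=L^p$, it is the class of $-A^p$ for some $A\in\fs_{j-1}$. Jacobson's formula gives $(D+A)^p\in\fs_{j-1}$. By induction we may assume that $\psi:=D^p\in\fs$. Then
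\[(D+\epsilon^{p-1}\psi)^p=\psi+(p-1)!\,\psi=0,\]
and $\cG$ is neutral, a contradiction.

So $E/F$ is separable and $C=E^{1/p}$ is a field. By Block's theorem \cite{Block}, a differentiably simple ring with a minimal ideal is the tensor product of a simple ring and a truncated polynomial ring. As $C$ is reduced, $\fs$ is simple, hence absolutely simple over $C$. Since $C=LC^p$, the algebra $\fn$ is a $C$-subspace of $\mathfrak{gl}_C(\fs)$. Thus $(\fn,D)$ also defines a gerbe over $E$, which is not neutral and has no nontrivial character. By minimality, $E=F$.

\emph{Step 2: the classical case.} By Lemma \ref{lem sl}, we may assume that the centre and the outer automorphism group of the corresponding simply connected group have order prime to $p$. As $L$ is special, (F3) shows that $\fs$ is split. So $\fs$ is defined over $\f_p$, and $D-1\otimes\partial$ is a derivation, hence inner. Since $(1\otimes\partial)^p=0$, this is a contradiction.

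\emph{Step 3: in the nonclassical case, the filtration is defined over $L$.} Being canonical, it has a smallest field of definition of the form $L'=L^{1/p^n}$. Suppose that $n\geq1$. Let $\partial^{(i)}$ be the Hasse derivations of $L'$ with respect to $\tau^{1/p^n}$. They vanish on $L$ for $0<i\leq p$, except that $\partial^{(p)}|_L=\partial$ when $n=1$. On $\fs\otimes_LL'$, put $\phi_i=1\otimes\partial^{(i)}$ for $0\leq i\leq p$, adding $D\otimes1$ to $\phi_p$ when $n=1$. These maps are well defined, $\phi_i=\phi_1^i/i!$ for $i<p$, and
\[\phi_p[x,y]=\sum_{i=0}^p[\phi_ix,\phi_{p-i}y].\]
The map $\phi_1$ does not preserve the filtration, which would otherwise descend to $L'^p$. Its leading term is therefore an $L'$-linear derivation $\delta\neq0$ of some degree $-e<0$. If the leading term of $\phi_p$ has degree $<-pe$, it is also a linear derivation. By (C3) we can remove it by subtracting an element of $\fn\otimes L'$ from $\phi_p$, and the identity above is preserved. After finitely many steps, $\phi_p$ lowers the filtration by at most $pe$. Its term of degree $-pe$ then contradicts Lemma \ref{lem sq}.

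\emph{Step 4: conclusion.} If $D$ does not preserve the filtration, its leading term is a linear derivation of negative degree. Using (C3) again, we may assume that it does preserve it. Let $\fn_0\subsetneq\fn$ be the stabilizer of the filtration. Then $\cG(\fn_0,D)$ is a proper subgerbe.

By (C2), the kernel of $\fn_0\to\mathfrak{gl}(\gr_{-1}\fs)$ consists of nilpotent elements. The image contains and normalizes $\gr_0\fs$, so it is a form of $\mathfrak{sl}$, $\mathfrak{gl}$, $\mathfrak{sp}$ or $\mathfrak{csp}$. Hence every character of $\fn_0$ is a multiple of its action on $\det\gr_{-1}\fs$, or on the line of $\mathfrak{sp}$-invariants in $\bigwedge^2\gr_{-1}\fs$. These lines are $D$-stable. So all characters of $\cG(\fn_0,D)$ come from line bundles, and this subgerbe is unobstructed. This is a contradiction.
\end{proof}

\section{The case of central extensions}\label{sec central}
We now know that $\cG/Z$ is neutral. Since $Z$ is central, each $y\in(\cG/Z)(F)$ defines an $F$-form $\fg_y$ of the Lie algebra of $I$. It contains the split torus $\fz=\operatorname{Lie}Z$, and $\fn_y=\fg_y/\fz$ has no proper nonzero $p$-ideal. Over $K=\bar F$ these forms are canonically isomorphic, and we denote them by $\fg$ and $\fn$. By Proposition \ref{prop reduction}, $\fg$ has no nonzero character.

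\begin{lem}\label{lem detect}
Let $1\neq Z'\subset Z$, with Lie algebra $\fz'$. Then some $y$ lifts to $\cG/Z'$. For any such $y$, every proper $p$-subalgebra $\fm\supset\fz$ of $\fg_y$ has a character over $F$ that is nonzero on $\fz'$.
\end{lem}

\begin{proof}
The gerbe $\cG/Z'$ is neutral, and $\fm/\fz'$ defines a neutral subgerbe of it. The preimage of this subgerbe in $\cG$ is obstructed, so one of its characters is nontrivial on $Z'$.
\end{proof}

\begin{lem}\label{lem sep}
For every $y$, the algebra $\fn_y\otimes F^s$ has no proper nonzero $p$-ideal.
\end{lem}

\begin{proof}
It is the direct sum of the Galois conjugates $\fn_j$ of a minimal $p$-ideal $\fn_1$. Let $E$ be the field of definition of $\fn_1$, and $\fg_j$ the preimage of $\fn_j$. For $i\neq j$, the bracket with an element of $\fg_j$ maps $\fg_i$ to $\fz$. It kills brackets and $p$-th powers, so it is zero. We obtain a homomorphism from the Weil restriction $R_{E/F}\fg_1$ to $\fg_y$, which induces the norm on $Z$. The algebra $\fg_1$ has no nonzero character over $E$, for the conjugates of such a character would agree on $\fz$ and define a character of $\fg$.

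Suppose that $E\neq F$. By minimality, the gerbe obtained by pushing any class of $H^2(E,Z)$ forward to $\fg_1$ is neutral. In other words, every such class is the boundary of a torsor under the group of $\fn_1$. By Weil restriction and (F1), every class in $H^2(F,Z)$ is the boundary of a torsor under the group of $\fn_y$. Twisting $y$ by a suitable torsor, we obtain a point that lifts to $\cG$, a contradiction.
\end{proof}

\subsection{Eigenvalues and their monodromy}
We shall contradict Lemma \ref{lem detect} by studying the generic torus of $\fg$. This torus goes back to Premet \cite{Pre}, and the group $W$ below is a version of the toral stabilizer of \cite{BFS}.

The eigenvalues of $x\in\fg$ on $u(\fg)$ are the values at $x$ of the characters of $\langle x\rangle$. They form an $\f_p$-vector space, isomorphic to the character group of the maximal torus of $\langle x\rangle$. Let $\Lambda\subset\overline{K(\fg)}$ be this space for the generic $x$, and let $r$ be its dimension. The elements of $\Lambda$ are integral over $K[\fg]$ and homogeneous of degree one. Put
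\[\fX=\operatorname{Spec}K[\fg][\Lambda],\qquad W=\operatorname{Aut}(K(\fX)/K(\fg))\subset\GL(\Lambda).\]
The group $W$ acts transitively on the fibres of $\fX\to\fg$.

Call $x$ \emph{regular} if it has $p^r$ eigenvalues, and call a point $\xi\in\fX$ over such an $x$ a \emph{frame}. Let $\ft_\xi$ be the maximal torus of $\langle x\rangle$. The $\ft_\xi$ are exactly the tori of maximal dimension in $\fg$, and they contain $\fz$. The frame identifies $\Lambda$ with the character group of $\ft_\xi$. The map $t\mapsto(t,(\chi(t))_{\chi\in\Lambda})$ is a section of $\fX$ over $\ft_\xi$, as one sees on a component through $\xi$ of the preimage of $\langle x\rangle$. Let $\Lambda_0\subset\Lambda$ be the subgroup of characters that kill $\fz$. It is nonzero, as $\fn$ is not unipotent, and $W$ acts trivially on $\Lambda/\Lambda_0$. Each $h\in\Lambda_0^*$ gives a toral element $h_\xi\in\ft_\xi/\fz$.

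The scheme $Y\subset\fn$ of toral elements is smooth: if $a=h^{[p]}-h$ has coefficients in an ideal of square zero, then $h+a$ is toral. Its tangent space at $h$ is $[h,\fn]$. For $h\in\Lambda_0^*$, let $Y_h$ be the component of $Y$ that contains the $h_\xi$. \emph{The $h_\xi$ are dense in $Y_h$.} Indeed, the pairs $(h',x)$, with $h'\in Y_h$ and $x$ a regular element centralized by $h'$, form an irreducible variety that dominates $Y_h$. For such a pair, $h'$ lies in the image of the torus of $x$, by maximality of the latter. So this variety lies in a single component of the finite \'etale cover parametrizing toral elements of these images, and this component consists of the $(h_\xi,x)$.

\begin{lem}\label{lem irr}
The $W$-module $\Lambda_0$ is irreducible.
\end{lem}

\begin{proof}
Let $\Lambda'\subsetneq\Lambda_0$ be a submodule. For large $e$, the coefficients of $\Phi=\prod_{\chi\in\Lambda'}(T-\chi)^{p^e}$ are polynomial functions on $\fg$. Let $\xi$ be a frame, and let $t\in\ft_\xi$ be such that $\chi(t)=0$ exactly for $\chi\in\Lambda'$. For $x\in\fg$, lift the arc $t+\epsilon x$ to $\fX$, over a finite extension of $K((\epsilon))$, through the point given by the section over $\ft_\xi$. The $\chi\in\Lambda'$ become eigenvalues of $t+\epsilon x$ that tend to $0$. As $t$ is semisimple on $u(\fg)$, they are $O(\epsilon)$. By homogeneity, $\Phi(x+st)$ stays bounded as $s\to\infty$, so it does not depend on $s$.

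The vectors $v$ such that $\Phi$ is invariant under translation by $Kv$ form a subspace. We have shown that it contains the annihilator of $\Lambda'$ in every $\ft_\xi$. So it contains $\fz$, and its image in $\fn$ contains $Y_h$ for some $h\neq0$. The span of $Y_h$ is an ideal, as it contains the tangent spaces. It is a $p$-ideal, being spanned by toral elements, and it is defined over $F^s$, as $Y$ is smooth. By Lemma \ref{lem sep}, it is $\fn$. Thus $\Phi$ is constant on $\fg$ and $\Lambda'=0$.
\end{proof}

The $\fg_y$ are the fibres of a vector bundle on $\cG/Z$. Let $R\subset K[\fg]$ be the ring of functions on this bundle over $F^s$. For any $y$, it is the ring of $\fg_y$-invariants in $F^s[\fg_y]$. It is normal, and $K(\fg)$ is purely inseparable over its fraction field.

\begin{lem}\label{lem M}
Every element of $\Lambda$ is separable over $R$. In particular, every $W$-invariant polynomial in the elements of $\Lambda$, with coefficients in $\f_p$, lies in $R$.
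\end{lem}

\begin{proof}
The separable elements form a $W$-submodule $M\subset\Lambda$. Suppose that $M$ kills a subtorus $0\neq\fz'\subset\fz$. Let $V$ be the pullback of our vector bundle to an atlas of $\cG/Z'$. The monic irreducible factors over $F(V)$ of the characteristic polynomial on $u(\fg)$ are $\GL_n$-invariant, so their coefficients lie in $R$. By Lemma \ref{lem general}, there is a point $(y,x)\in V(F)$, with $x$ regular, such that every eigenvalue of $x$ in $F$ is a root of a separable factor. All $F$-characters of $\langle x\rangle$ then lie in $M$ and kill $\fz'$. This contradicts Lemma \ref{lem detect}.

Hence $M+\Lambda_0=\Lambda$. If $M\neq\Lambda$, then $M\cap\Lambda_0=0$ by Lemma \ref{lem irr}. So $W$ fixes $M\neq0$, and $M$ consists of $\fg$-invariant linear forms. Such a form kills $[\fg,\fg]$. On each $\langle x\rangle$ it is everywhere an eigenvalue, so it is one of the finitely many characters of $\langle x\rangle$. It is thus a character of $\fg$, which is impossible.
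\end{proof}

A \emph{reflection} is a linear automorphism $w$ such that $w-1$ has rank one. It is a \emph{transvection} if it is unipotent.

\begin{lem}\label{lem refl}
The group $W$ is generated by reflections.
\end{lem}

\begin{proof}
The common zero locus of $\Lambda$ in the cone $\fX$ maps onto the nilpotent cone of $\fg$, which meets $\ft_\xi$ only at $0$. It therefore has codimension at least $r$. As it is defined by $r$ homogeneous equations, two independent elements of $\Lambda$ cannot vanish on the same divisor. Hence the nontrivial inertia elements of divisors are reflections. Let $W''\subset W$ be the subgroup generated by reflections. By purity, the normalization of $\fg$ in $K(\fX)^{W''}$ is \'etale over $\fg$. It is a cone, with a single point over $0$, so $W''=W$.
\end{proof}

By Lemma \ref{lem M}, $\fX$ is a $W$-torsor over the regular locus. So a $p$-subalgebra $\fm\supset\ft_\xi$ has a monodromy group $W_\xi(\fm)\subset W$: in the preimage of the regular locus of $\fm$, it is the stabilizer of the component containing the section over $\ft_\xi$. This group fixes every central toral element of $\fm$, since such an element lies in the torus of every regular $x\in\fm$. Moreover,
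\begin{equation}\label{eq fixed}
\chi\in\Lambda\text{ is fixed by }W_\xi(\fm)\quad\Longleftrightarrow\quad\chi\text{ extends to a character of }\fm.
\end{equation}
Indeed, a character of $\fm$ is a single-valued eigenvalue. Conversely, a fixed $\chi$ is a rational function on $\fm$, integral and homogeneous of degree one, hence linear. It is $\fm$-invariant because it is a simple root of $\prod_{\lambda\in\Lambda}(T-\lambda)\in R[T]$. So it is a character, as in the proof of Lemma \ref{lem M}.

We apply this to a geometric generic point $\eta$ of $\fX$, after extending scalars. For $0\neq\beta\in\Lambda_0$, let $\fg(\beta)$ be the sum of the weight spaces of $\ft_\eta$ with weights in $\f_p\beta$, and put $W_\beta=W_\eta(\fg(\beta))$. Its elements $w$ satisfy $(w-1)\Lambda\subset\f_p\beta$. By transport of structure, $wW_\beta w^{-1}=W_{w\beta}$ for every automorphism $w$ of $K(\fX)$ over $F(\fg_y)$.

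Let $W'$ be the normal subgroup of $W$ generated by the $W_\beta$. Then
\begin{equation}\label{eq nofix}
\Lambda^{W'}=0.
\end{equation}
Indeed, by \eqref{eq fixed}, a fixed $\chi$ extends to a character of every $\fg(\beta)$. These extensions kill the nonzero weight spaces. They agree on the centralizer of $\ft_\eta$, because every element of this centralizer has a $p^e$-th power in $\ft_\eta$. So they define a character of $\fg$.

\subsection{Reflection groups}
Let $W_0$, $W'_0$ and $W_{0,\beta}$ be the images of $W$, $W'$ and $W_\beta$ in $\GL(\Lambda_0)$. For $h\in\Lambda_0^*$, let $W_0(h)\subset W_0'$ be generated by the $W_{0,\beta}$ with $\beta(h)=0$.

Fix $y$ and a frame $\xi$ over a regular element of $\fg_y(F)$. The group $\Gamma_F$ acts on $\Lambda_0$, the character group of $\ft_\xi/\fz$, through a $p$-group $Q$. This is the image of a decomposition group, so it permutes the $W_{0,\beta}$. It fixes some $h\neq0$. For any such $h$ we have $h_\xi\in Y_h(F)$, and so $Y_h(F)$ is Zariski dense in $Y_h$.

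\begin{lem}\label{lem h}
If $h\neq0$ is fixed by $Q$, then $W_0(h)$ is trivial or has index divisible by $p$ in $W'_0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem detect}, the centralizer in $\fg_y$ of any $h'\in Y_h(F)$ has a character that is nonzero on $\fz$. By density and constructibility, so does the centralizer of $h_\eta$. By \eqref{eq fixed}, some $\chi\in\Lambda\smallsetminus\Lambda_0$ is fixed by all $W_\beta$ with $\beta(h)=0$.

The group $W$ acts affinely on $\Omega=\chi+\Lambda_0$. The translations in the image of $W'$ form a $W$-submodule of $\Lambda_0$. Suppose that this submodule is $\Lambda_0$. An element acting as a translation fixes $\beta$, so it normalizes $W_\beta$. Hence the $W_\beta$ with $\beta(h)=0$ fix all of $\Omega$, and $W_0(h)=1$. Otherwise the submodule is zero, and $W'$ acts on $\Omega$ through $W'_0$. If $W_0(h)$ had index prime to $p$, the barycentre of the orbit of $\chi$ would contradict \eqref{eq nofix}.
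\end{proof}

We use the following results on irreducible subgroups $A\subset\GL_n(\f_p)$ generated by reflections, with $n\geq2$ and $p\geq5$.
\begin{itemize}\setlength{\itemsep}{0em}
\item[(R1)] If $A$ is generated by transvections, it is $\mathrm{SL}_n(\f_p)$ or $\mathrm{Sp}_n(\f_p)$ \cite{McL}.
\item[(R2)] If $p\nmid|A|$, then $A$ lifts to an irreducible complex reflection group. Hence it has at most three orbits on its reflecting hyperplanes \cite{ST}.
\item[(R3)] If $A$ contains no transvection, then it preserves a nondegenerate quadratic form or has a polynomial ring of invariants. This is read off the list of Kemper and Malle \cite{KM}, reproduced in \cite{Broer}; the one other group on it without transvections, $W_5(G_{32})$, has reflections of order $3$ and is not defined over $\f_5$. When the invariants are polynomial, the stabilizer of any vector is generated by reflections, by theorems of Steinberg and Serre, cf.~\cite{Broer}.
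\end{itemize}

\begin{lem}\label{lem low}
The group $W_0$ fixes a nonzero $\phi\in\operatorname{Sym}^d\Lambda_0$ with $0<d<p$.
\end{lem}

\begin{proof}
Suppose not. Then $W_0$ is not monomial in any basis $(\beta_i)$, since $\sum\beta_i^{p-1}$ would be invariant. In particular $n=\dim\Lambda_0\geq2$.

Let $A\neq1$ be a normal subgroup of $W_0$ generated by reflections. By Clifford's theorem, $\Lambda_0$ is a direct sum of nontrivial irreducible $A$-modules. They are pairwise non-isomorphic, as a reflection acts nontrivially on only one of them. So $W_0$ permutes them. If there are several, then some reflection moves one of them, by Lemma \ref{lem refl}. This forces them to be lines, which is excluded. Hence $A$ is irreducible. By \eqref{eq nofix}, this applies to $W'_0$. We now contradict Lemma \ref{lem h} in each of three cases.

\emph{The group $W_0'$ contains a transvection.} By (R1), its transvections generate $A=\mathrm{SL}_n(\f_p)$ or $\mathrm{Sp}_n(\f_p)$, which has index prime to $p$ in its normalizer. As $A$ is transitive on nonzero vectors, every $W_{0,\beta}$ is nontrivial. Let $U_\beta$ be the group of $w\in A$ with $(w-1)\Lambda_0\subset\f_p\beta$. It is an irreducible module for the stabilizer of $\beta$ in $A$, and this stabilizer normalizes $W_{0,\beta}$. The group $W_{0,\beta}$ meets $U_\beta$ nontrivially: if it contains a diagonalizable reflection, take a commutator with $U_\beta$. So $U_\beta\subset W_{0,\beta}$. The $U_\beta$ with $\beta(h)=0$ generate the stabilizer of $h$ in $A$, which has index $p^n-1$. Thus any $Q$-fixed $h\neq0$ contradicts Lemma \ref{lem h}.

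\emph{The order of $W_0'$ is prime to $p$.} By (R2), $Q$ stabilizes each $W'_0$-orbit of lines $\f_p\beta$ with $W_{0,\beta}\neq1$. Such an orbit has cardinality prime to $p$, so $Q$ stabilizes one of these lines. It then fixes some $h\neq0$ with $\beta(h)=0$, and $W_0(h)\neq1$.

\emph{The order of $W_0'$ is divisible by $p$, but it contains no transvection.} Then $n\geq3$. If $W_0'$ preserves a nondegenerate quadratic form, this form is unique up to a scalar, so $W_0$ acts by similitudes. In dimension $\geq3$, a reflection that is a similitude is an isometry. So $W_0$ preserves the form, which is excluded. Hence $W_0'$ has polynomial invariants by (R3). Choose $h\neq0$ fixed by a $p$-Sylow subgroup of $W_0'Q$ containing $Q$. Its stabilizer in $W_0'$ is nontrivial, has index prime to $p$, and is generated by reflections.

It remains to see that this stabilizer is $W_0(h)$. For this it suffices to show that the pointwise stabilizer $C$ in $W_0'$ of a hyperplane $\ker\beta$ equals $W_{0,\beta}$. The product of the equations of the hyperplanes in the $W_0'$-orbit of $\ker\beta$ is a semi-invariant. Its character $\vartheta$ is injective on $C$, as there are no transvections, and is trivial on reflections whose hyperplane is outside this orbit. Since the $W_{0,\beta'}$ generate $W'_0$, we get $\vartheta(C)\subset\vartheta(W'_0)=\vartheta(W_{0,\beta})$. So $C=W_{0,\beta}$.
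\end{proof}

\begin{lem}\label{lem classical}
The algebra $\fn$ is classical simple or is $\mathsf W(1;\underline1)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem M}, $\phi$ is a nonzero $\fn$-invariant polynomial function of degree $d$ on $\fn$, defined over $F^s$. It satisfies $\phi(x^{[p]})=\phi(x)^p$. Let $J=\{v:\partial_v\phi=0\}$. This is an ideal defined over $F^s$. As $d<p$, the function $\phi$ factors through $\fn/J$, so $J\neq\fn$.

Suppose that $J\neq0$. Its $p$-closure is $\fn$ by Lemma \ref{lem sep}. So $J\supset[\fn,\fn]$, and $x\mapsto x^{[p]}$ induces an additive surjection $\fn\to\fn/J$. For $v\in J$ we have
\[\phi(x^{[p]}+v^{[p]})=\phi(x+v)^p=\phi(x^{[p]}).\]
Hence $J$ is a $p$-ideal, a contradiction. Thus $J=0$.

Let $J'$ be a proper $p$-ideal of $\fn$ over $K$. The quotient $\fn/J'$ is not unipotent, so its generic eigenvalues form a nonzero $W$-submodule of $\Lambda_0$. By Lemma \ref{lem irr}, $\phi$ factors through $\fn/J'$, so $J'=0$. It follows that $S=[\fn,\fn]$ is simple and that $\fn$ is its $p$-closure in $\operatorname{Der}S$.

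Suppose that $S$ is nonclassical. Let $-e$ be the lowest degree of a nonzero derivation of $\gr S$, and let $c\neq0$ lie in the last step of the filtration, of degree $N$. Any $x\in\fn$ lowers the filtration by at most $e$, while $c$ raises it by $N$. Rescaling a basis adapted to the filtration, we see that the eigenvalues of $x+sc$ on $S$ are $O(s^{e/(N+e)})$ as $s\to\infty$. As $S$ is a faithful module, its eigenvalues generate $\Lambda_0$. So $\phi(x+sc)=O(s^{de/(N+e)})$. Since $c\notin J$, we get $N\leq(d-1)e\leq(p-2)e$. Now apply Lemma \ref{lem sq}.
\end{proof}

\begin{lem}\label{lem root}
Let $\xi$ be a frame and let $x\in\fg$ be an eigenvector of $\ft_\xi$ of weight $\beta\neq0$. Then $\langle x\rangle\cap\fz=0$.
\end{lem}

\begin{proof}
Suppose that $\fz'=\langle x\rangle\cap\fz\neq0$. Choose $y$ as in Lemma \ref{lem detect}, and $h\neq0$ with $Y_h(F)$ dense in $Y_h$. The variety $Y_h$ depends only on the $W$-orbit of $h$, so by Lemma \ref{lem irr} we may assume that $i=\beta(h)\neq0$. The pairs $(h',x')\in Y_h\times\fg$ with $[h',x']=ix'$ form a vector bundle over $Y_h$. Consider the open condition that $x'$ act invertibly on $\fz'u(\fg)$. It holds at $(h_\xi,x)$, hence at an $F$-point $(h',x')$.

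The $p$-subalgebra generated by $\fz$, $x'$ and a lift of $h'$ is solvable, hence proper. By Lemma \ref{lem detect}, it has a character that is nonzero on $\fz'$. This character kills $x'$, and its restriction to $\langle x'\rangle+\fz'$ is a weight of $\fz'u(\fg)$. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm local}]
Call $x\in\fg$ a \emph{good vector} if it is as in Lemma \ref{lem root} and its image in $\fn$ has zero $p$-th power. Good vectors lie in $[\fg,\fg]$, and they satisfy $x^{[p]}=0$ by that lemma. If they span $[\fg,\fg]$, then this ideal is a $p$-ideal, hence is all of $\fg$.

Suppose that $\fn=S$ is classical. Then $[\fg,\fg]$ is a quotient of $\tilde S$. The latter is spanned by the root vectors of the conjugates of its standard torus, and these map to good vectors. So $\fg$ is a quotient of $\tilde S$ as a restricted Lie algebra. As $\fz\neq0$, we get $\fg=\mathfrak{sl}_n$ with $p\mid n$, contrary to Lemma \ref{lem sl}.

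Suppose that $\fn=\mathsf W(1;\underline1)$, with its usual basis $e_{-1},\dots,e_{p-2}$. Every nonzero toral element spans a torus of maximal dimension. For $i\neq0$, let $\tilde e_i$ be the lift of $e_i$ of weight $i$ for $e_0$; it is good. Let $2\leq i\leq p-2$ and $\zeta=[\tilde e_i,\tilde e_{p-i}]\in\fz$. The element $e_0+e_i$ is toral, and $\tilde e_{p-i}-\zeta/i$ is a good vector for it. So $\zeta^{[p]}=0$, whence $\zeta=0$. Therefore $[\fg,\fg]$ is spanned by the $\tilde e_i$ and $[\tilde e_{-1},\tilde e_1]$, and has dimension $p$. Finally, $e_{-1}+2e_0+e_1$ is a nilpotent element of $\mathfrak{sl}_2\subset\fn$ and has weight $-1$ for the toral element $e_0+e_1$. So it lifts to a good vector. Thus good vectors span $[\fg,\fg]$, and $\dim\fg=p$. This contradicts $\fz\neq0$, and the theorem is proved.
\end{proof}

\section{General formulas for $\brnr X$}\label{sec main}
Let $k$, $G$, $X$ and $\bar H$ be as in section \ref{sec brauer}. The fundamental group $E_X$ of $\cG_X$ is an extension
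\[1\to\bar H(\bar k)\to E_X\to\Gamma_k\to1.\]
Over a perfect extension $k'$ of $k$, the points of $\cG_X$ correspond to the lifts of $\Gamma_{k'}\to\Gamma_k$ to $E_X$. Let $\mu\subset k^{s*}$ be the group of roots of unity. By the Kummer sequence and the topological invariance of \'etale cohomology, $(\br\cG_X)\{p'\}=H^2(E_X,\mu)$.

For $\sigma\in\Gamma_k$, put $T_\sigma=\big(\prod_{\ell\neq p}\z_\ell(1)\big)\rtimes\hat\z$, where $1\in\hat\z$ acts by $\sigma$. This group maps to $\Gamma_k$ through $\hat\z$, by $1\mapsto\sigma$. Let $\Sha^2_{\mathrm{tame}}(E_X,\mu)$ be the group of classes in $H^2(E_X,\mu)$ killed by every continuous homomorphism $T_\sigma\to E_X$ over $\Gamma_k$, for every $\sigma$.

\begin{thm}\label{main thm}
Let $k$ be a field of characteristic $p\geq5$, $G$ a semisimple simply connected $k$-group and $X$ a homogeneous space of $G$ whose geometric stabilizer is a finite group scheme. For $\alpha\in(\br X)\{p\}$, the following are equivalent:
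\begin{itemize}\setlength{\itemsep}{0em}
\item[(a)] $\alpha$ is unramified;
\item[(b)] $\alpha$ becomes constant over $k^\sigma$ for every $\sigma\in\Gamma_k$;
\item[(c)] $\alpha$ lies in $\brone X$ and its image in $H^1(k,\hat H)$ lies in $\Sha^1_\cyc(k,\hat H)$.
\end{itemize}
Moreover,
\[(\brnr X/\bro X)\{p\}\cong\Sha^1_\cyc(k,\hat H)\{p\},\qquad(\brnr X)\{p'\}=\Sha^2_{\mathrm{tame}}(E_X,\mu).\]
\end{thm}

\begin{proof}
By Proposition \ref{prop br}, we have an exact sequence
\[\br k\to\brone X\to H^1(k,\hat H)\to H^3(k,\gm),\]
and similarly over each $k^\sigma$. This shows that (b) and (c) are equivalent. The last group has no $p$-torsion, since $\mathrm{cd}_p\,k\leq1$. So the first formula will follow from the equivalence with (a).

Assume (b), and let $A\supset k$ be a discrete valuation ring of $k(X)$, with residue field $\kappa_A$. The class $\alpha$ is split by $k^s$, hence by an unramified extension of $A$. It therefore has a residue in $H^1(\kappa_A,\q/\z)$, which vanishes if and only if $\alpha\in\br A$, cf.~\cite[\S\S1.4, 3.6]{CTS}. If $\gamma\in\Gamma_{\kappa_A}$ induces $\sigma\in\Gamma_k$, then this residue kills $\gamma$, because $\alpha$ is constant over $k^\sigma$. This proves (a).

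Now fix $\sigma\in\Gamma_k$. Extend it to an algebraic closure of $k^s(x_{n,i}:n\geq1,\ i\in\z/n)$ in such a way that $x_{n,i}\mapsto x_{n,i+1}$, and let $\kappa$ be the fixed field. Then $\kappa$ is perfect, of infinite transcendence degree over $k$, with $\Gamma_\kappa=\hat\z$ and $\kappa\cap k^s=k^\sigma$. Put $F_0=\kappa((t))$.

Assume (a), so that $\alpha\in\br\cG_X$. We choose an embedding $k\to\kappa[[t]]$ adapted to the finite scheme $\Sigma_\alpha$. For each residue field $k'$ of $\Sigma_\alpha$ that is inseparable over $k$, let $k''$ be its maximal separable subextension, and choose $b\in k''\cap k'^p$ outside $k''^p$. A derivation $\delta:k\to\kappa$ extends uniquely along each of the finitely many $k$-embeddings $k''\to\kappa$. The condition $\delta b=0$ defines a proper $\kappa$-subspace of the space of derivations. As $\kappa$ is infinite, we can choose $\delta$ outside all these subspaces. Since $k$ is formally smooth over $\f_p$, the map $a\mapsto a+t\,\delta a$ to $\kappa[t]/(t^2)$ lifts to an embedding $k\to\kappa[[t]]$. For this embedding, no $b$ can become a $p$-th power in $F_0$. So a residue field of $\Sigma_\alpha$ that embeds in $F_0$ is separable over $k$. It lies in $\kappa[[t]]$, hence embeds in $\kappa\cap k^s$. Thus
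\[\Sigma_\alpha(F_0)\neq\emptyset\quad\Longrightarrow\quad\Sigma_\alpha(k^\sigma)\neq\emptyset.\]

The gerbe $\cG_X$ has a $\kappa$-point, since $\hat\z$ is free, and hence an $F_0$-point, since an atlas is smooth. Let $F$ be a special field over $F_0$. By Lemma \ref{lem ev}, applied to the finite subextensions, $\alpha$ vanishes on $\cG_X(F)$. By Corollary \ref{cor local}, $\alpha_F=0$, and so $\alpha_{F_0}=0$ by restriction-corestriction. Now (b) follows from \eqref{eq sigma}.

It remains to treat a class $\alpha\in H^2(E_X,\mu)$. Here we follow \cite{LA,Lag}, and we embed $k$ in $F_0$ through $\kappa$. The group $T_\sigma$ is the tame quotient of $\Gamma_{F_0}$, so $H^2(T_\sigma,\mu)=(\br F_0)\{p'\}$. A homomorphism $T_\sigma\to E_X$ over $\Gamma_k$ gives a point of $\cG_X$ over a finite purely inseparable extension of $F_0$. If $\alpha$ is unramified, it vanishes there by Lemma \ref{lem ev}, and so its pullback to $T_\sigma$ is zero.

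Conversely, suppose that the residue of $\alpha$ at some $A$ is nonzero on an element $\gamma\in\Gamma_{\kappa_A}$, with image $\sigma\in\Gamma_k$. Pull back the decomposition group of $A$ along $\hat\z\to\Gamma_{\kappa_A}$, $1\mapsto\gamma$. We get an extension of $T_\sigma$ by a pro-$p$ group, which splits because $\mathrm{cd}_p\,T_\sigma=1$. This gives a homomorphism $T_\sigma\to E_X$. The pullback of $\alpha$ in $H^2(T_\sigma,\mu)=(\q/\z)\{p'\}$ is, up to sign, the value of the residue at $\gamma$. It is thus nonzero.
\end{proof}

Recall that the Bogomolov multiplier $B_0(\Pi)$ of a finite group $\Pi$ consists of the classes in $H^2(\Pi,\q/\z)$ that vanish on all bicyclic subgroups. For $\Gamma_k=1$, the theorem gives Bogomolov's formula for finite group schemes.

\begin{cor}
Let $k$ be algebraically closed of characteristic $p\geq5$ and let $H\subset\mathrm{SL}_n$ be a finite $k$-group scheme. Then $\brnr(\mathrm{SL}_n/H)\cong B_0(H(k))\{p'\}$. In particular, this group is trivial when $H$ is connected.\qed
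\end{cor}

\begin{rem}
Thus the connected counterexamples to Noether's problem in \cite{EV} cannot be detected by the unramified Brauer group, and neither can any other finite connected counterexample over such a field.
\end{rem}

\section{An arithmetic application: bad places over global function fields}\label{sec app}
Let $k$ be a global field of characteristic $p\geq5$ and let $X$ be as in Theorem \ref{main thm}. Over a number field, the places dividing the order of the stabilizer are counted among the bad places in \cite[\S6]{LA}. Here, if $p$ divides that order, then every place is of this kind. Nevertheless, the $p$-primary part of the Brauer--Manin pairing varies only at an explicit finite set of places. Let $k'/k$ be the finite Galois extension that splits $\hat H\{p\}$.

\begin{thm}
Let $v$ be a place of $k$.
\begin{enumerate}\setlength{\itemsep}{0em}
\item The variety $X_{k_v}$ has a closed point of degree prime to $p$ if and only if $(\br k_v)\{p\}\to\br X_{k_v}$ is injective.
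\item If the decomposition group of $v$ in $k'/k$ is cyclic, for instance if $v$ is unramified in $k'$, then every class in $(\brnr X)\{p\}$ is constant on $X(k_v)$.
\end{enumerate}
\end{thm}

\begin{proof}
In 1, the condition is necessary by (F1). If it holds, then $\cG_X$ is unobstructed over a special field above $k_v$, by (F1) and restriction-corestriction. By Theorem \ref{thm local} and (F3), $X$ has a point over that field, hence over a finite extension of degree prime to $p$.

For 2, a class in $\Sha^1_\cyc(k,\hat H)\{p\}$ restricts over $k'$ to a homomorphism that vanishes on every element. So it is inflated from $\mathrm{Gal}(k'/k)$. It vanishes on the cyclic subgroups of this group, since inflation is injective on $H^1$. It therefore vanishes over $k_v$. By Theorem \ref{main thm}, every class in $(\brnr X)\{p\}$ then maps to $\bro X_{k_v}$.
\end{proof}

\begin{rem}
The reduction in Proposition \ref{prop reduction} and the deduction of Theorem \ref{main thm} from Theorem \ref{thm local} do not use $p\geq5$. To extend the formulas to $p=2,3$, it would therefore suffice to show that the gerbes of height one described in that proposition are neutral. We have not proved this.
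\end{rem}

\end{document}
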